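\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tP}{\tilde{\mathbf{P}}}
\newcommand{\bT}{\tilde{\mathbb{T}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
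\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\loc}[3]{{}_{#1}{#2}_{#3}}

\title[Translation functors and symmetric Howe duality]{Translation functors and categorical symmetric Howe duality for every dimension vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster matched three categorical $\mathfrak{sl}_\infty$-actions: ladder bimodules over KLRW algebras, convolution of sheaves on representations of a linear quiver, and translation functors on Gelfand-Tsetlin modules over $\gl_n$. The third was available only for the dimension vector $(1,2,\dots,n)$. We construct translation functors on all modules over every orthogonal Gelfand-Zetlin algebra, and match the three actions, as 2-representations, for every dimension vector and every block. For finite W-algebras, our functors are those of Brundan and Kleshchev. We also determine exactly which quivers framed at one vertex admit such an action.
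\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be the linear quiver $1\to 2\to\cdots\to m$, let $\Bv=(v_1,\dots,v_m)$ be a dimension vector, and put $n=v_m$. For $\Bv=(1,2,\dots,n)$ and a weakly increasing $\chi\in\Z^n$, Webster \cite[Th.~A]{Web20} describes one category from three perspectives: through a deformed KLRW algebra $\bT^\chi$, through Gelfand-Tsetlin modules over $\gl_n$, and through equivariant sheaves on representations of $Q$. Each perspective carries a categorical $\mathfrak{sl}_\infty$-action which changes $\chi$, and these actions agree \cite[Th.~B]{Web20}.

The other half of the Howe pair, $\mathfrak{sl}_m$, changes $\Bv$, so one wants this picture for all dimension vectors. The diagrammatic and geometric actions exist in that generality. The representation-theoretic action is tensor product with $\gl_n$-modules, and it has no evident meaning for other $\Bv$. Its extension is left open in \cite[\S 1]{Web20}, with the suggestion that the translation functors of Brundan and Kleshchev might treat some finite W-algebras. In this paper, we construct the extension for every $\Bv$.

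The algebra which replaces $U(\gl_n)$ is defined as follows. Take variables $x_a$ indexed by $\Omega=\bigsqcup_i\Omega_i$, where $|\Omega_i|=v_i$. Let $W=\prod_iS_{v_i}$ and $\Gamma=\C[x]^W$. For $\nu\in\Z^\Omega$, let $t^\nu$ be the operator $g(x)\mapsto g(x-\nu)$. Write $a\to b$ if $a\in\Omega_i$, $b\in\Omega_j$ and $i\to j$ is an arrow, and put
\begin{equation}\label{eq:X}
X_i^+=\sum_{a\in\Omega_i}\frac{\prod_{a\to b}(x_b-x_a)}{\prod_{a'\in\Omega_i\setminus a}(x_{a'}-x_a)}\,t^{\ep_a},\qquad
X_i^-=\sum_{b\in\Omega_i}\frac{\prod_{a\to b}(x_b-x_a)}{\prod_{b'\in\Omega_i\setminus b}(x_b-x_{b'})}\,t^{-\ep_b}.
\end{equation}
The {\bf orthogonal Gelfand-Zetlin algebra} $U_\Bv$ of Mazorchuk \cite{Maz} is generated by $\Gamma$ and the $X_i^\pm$ with $i<m$. It is a quantized Coulomb branch \cite{Wee}, and $U_{(1,\dots,n)}=U(\gl_n)$. A {\bf Gelfand-Tsetlin module} is a finitely generated $U_\Bv$-module on which $\Gamma$ acts locally finitely.

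Denote the variables indexed by $\Omega_m$ by $z_1,\dots,z_n$. The algebra $Z=\C[z]^{S_n}$ is central in $U_\Bv$. Let $\sE$ be the ring $\C[z]^{S_1\times S_{n-1}}$, viewed as a $Z$-bimodule on which $f$ acts by $f(z)$ on the left and by $f(z-\ep_1)$ on the right. Let $\sF$ be the same ring with the two actions exchanged. Let $\cS$ be the monoidal category of direct summands of finite sums of tensor products of $\sE$ and $\sF$, with all bimodule maps as morphisms.

\begin{itheorem}\label{thm:A}
For every $\Bv$, there is a fully faithful monoidal functor $\Phi$ from $\cS$ to the category of $U_\Bv$-bimodules with the following properties.
\begin{enumerate}
\item Each $\Phi(B)$ is finitely generated and projective on either side, and $\Phi(\sE)=U_\Bv X_m^+U_\Bv$.
\item The functors $E=\Phi(\sE)\otimes-$ and $F=\Phi(\sF)\otimes-$ belong to an action of $\operatorname{Rep}GL_n$, and to an action of the level $0$ Heisenberg category, on the category of all $U_\Bv$-modules.
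\item Suppose that $0<v_1\le v_2-v_1\le\cdots\le v_m-v_{m-1}$, so that $U_\Bv$ is a finite W-algebra. Then this Heisenberg action is isomorphic to the one given by the translation functors of \cite{BK08}. For $\Bv=(1,\dots,n)$, it is tensor product with $\C^n$ and $(\C^n)^*$.
\end{enumerate}
\end{itheorem}

We call the functors $\Phi(B)\otimes-$ {\bf translation functors}. Let $\GT_\chi$ be the category of Gelfand-Tsetlin modules whose $\Gamma$-weights are integral and whose generalized central character is $\chi$. Let $\Flag$ be the 2-category of singular Soergel bimodules, whose definition is recalled in Section \ref{sec:ladder}.

\begin{itheorem}\label{thm:B}
For every $\Bv$, translation functors preserve Gelfand-Tsetlin modules, and the following 2-representations of $\Flag$ are equivalent:
\begin{enumerate}
\item The categories of finite-dimensional nilpotent $\bT^\chi$-modules, with the action by ladder bimodules.
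\item The categories $\GT_\chi$, with the action by translation functors.
\item The categories of finite-dimensional nilpotent modules over the Ext-algebra of the simple equivariant perverse sheaves on the space of representations of $Q$, with the action by convolution.
\end{enumerate}
In particular, the three categorical $\mathfrak{sl}_\infty$-actions agree. The same holds for non-integral blocks, where the algebras in (1) and (3) are replaced by tensor products of such algebras, one for each class in $\C/\Z$.
\end{itheorem}

Since the functors are defined on all modules, we also obtain a translation principle, in the form of Morita equivalences between central quotients of $U_\Bv$ (Corollary \ref{cor:translation}).

One would like Theorems \ref{thm:A} and \ref{thm:B} for an arbitrary quiver. Formula \eqref{eq:X} defines $U_\Bv$ for any quiver $Q$ on $\{1,\dots,m\}$ whose arrows $i\to j$ satisfy $i<j$, and we construct a lax monoidal functor $\Phi$ in this generality. However, an action exists only for the linear quiver and for quivers which reduce to it. To state this, assume that every vertex $i<m$ is the tail of an arrow, that $m$ is the head of exactly one arrow, and that all $v_i$ are positive. Any connected graph without loops, framed at one vertex, can be oriented in this way.

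\begin{itheorem}\label{thm:C}
Suppose that $Q$ is not linear, and let $k$ be the largest vertex which is the head of at least two arrows. The following are equivalent:
\begin{enumerate}
\item The functor $\Phi$ is monoidal.
\item There is some categorical $\mathfrak{sl}_\infty$-action on $\bigoplus_\chi\GT_\chi$ in which $\GT_\chi$ has weight $\ep_{\chi_1}+\cdots+\ep_{\chi_n}$.
\item We have $v_j=1$ for some $k\le j\le m$.
\end{enumerate}
\end{itheorem}

The proofs rest on one description of all the objects involved. We realize a projective KLRW module as a module over a ring of symmetric polynomials together with a submodule. Soergel bimodules act on such pairs by tensor product. We then define $\Phi(B)$ by a global condition whose completions say exactly that an operator is a morphism of pairs.

Let us explain what is taken from earlier work. The equivalences of categories in Theorem \ref{thm:B}, without the actions, are known for all $\Bv$ \cite{KTWWY,WebGT,SW}, and we recover them along the way. The comparison of ladder bimodules \cite{KLSY} with convolution is due to Webster \cite[\S 3]{Web20}. What is new is the translation action, its comparison with the other two and with \cite{BK08}, and Theorem \ref{thm:C}. The use of pairs is modelled on Soergel's Struktursatz \cite{Soe}. The description of a Coulomb branch algebra by conjugation with a Gamma function is due to Teleman \cite{Tel}, and its generation by the $X_i^\pm$ to Weekes \cite{Wee}; we extend both to bimodules. The category $\cS$ is the one which occurs in Kostant-Whittaker reduction \cite{BF}, and the ring objects of \cite{BFN} suggested that it should act. Functors for the $\mathfrak{sl}_m$ half of the Howe pair were constructed in \cite{KWWY}.

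\section{Diagrammatic algebras}

\subsection{Algebras and pairs}
Unless we say otherwise, $Q$ is any quiver whose arrows $i\to j$ satisfy $i<j$. Products over $a\to b$ count arrows with multiplicity. An element of $\Omega_i$ has {\bf label} $i$. It is {\bf red} if $i=m$, and {\bf black} otherwise. Write $W=W^0\times S_n$, and let $\Lambda=\C[y_a:a\in\Omega]$, with its usual grading. We suppress grading shifts.

Fix an order on each $\Omega_i$. A {\bf word} $\Bi$ is a sequence in which each label $i$ occurs $v_i$ times, or equivalently a total order $\prec$ on $\Omega$ extending the orders on the $\Omega_i$. Put
\[\theta_\Bi=\prod_{a\to b,\ b\prec a}(y_b-y_a).\]
Let $\bT$ be the subalgebra of the KLR algebra of $Q$ spanned by the diagrams in which no two red strands cross. It acts faithfully on $\bigoplus_\Bi\Lambda e(\Bi)$; see \cite{KL09} and \cite[\S 2.1]{Web20}. Dots act by the $y_a$, and a crossing of equal labels acts by a divided difference. Suppose that $a$ has a smaller label than $b$. Then their crossing acts by $\prod_{a\to b}(y_b-y_a)$ if $a\prec b$ at the bottom, and by $1$ otherwise.

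\begin{definition}
A {\bf pair} over a ring $R$ is a finitely generated $R$-module $M$ with a submodule $M'$. A morphism $(M\supset M')\to(N\supset N')$ is an $R$-linear map $M\to N$ which sends $M'$ into $N'$. For a word $\Bi$, put $\tP_\Bi=(\Lambda\supset\theta_\Bi\Lambda)$.
\end{definition}

Morphism spaces of pairs over Noetherian rings commute with flat base change.

\begin{lemma}\label{lem:struktur}
As pairs over $\Lambda^{W^0}$, we have $\Hom(\tP_\Bi,\tP_\Bj)=e(\Bj)\bT e(\Bi)$.
\end{lemma}
\begin{proof}
The generators of $\bT$ are morphisms of pairs. Conversely, let $f$ be a morphism. Both $f$ and $\theta_\Bj^{-1}f\theta_\Bi$ lie in the nilHecke algebra $\End_{\Lambda^{W^0}}(\Lambda)$. Write $f=\sum_{w\in W^0}f_ww$ with rational coefficients, and choose $w$ of maximal length with $f_w\ne0$. Let $\Delta_w$ be the product of the positive roots made negative by $w^{-1}$. Expanding in divided differences shows that $\Delta_wf_w$ and $\Delta_wf_w\,w(\theta_\Bi)/\theta_\Bj$ are polynomials. Hence $\Delta_wf_w$ is divisible by $\theta=\theta_\Bj/\gcd(\theta_\Bj,w\theta_\Bi)$.

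Join each $a$ at the bottom to $w(a)$ at the top, so that any two strands cross at most once. This diagram acts by $\pm\theta\Delta_w^{-1}w$ plus terms of smaller length. We subtract a polynomial multiple of it from $f$, and conclude by induction.
\end{proof}

Let $\chi\in\Z^n$ be weakly increasing, with stabilizer $S_\chi\subset S_n$. Put $R_\chi=\Lambda^{W^0\times S_\chi}$, and let $Z_\chi$ be the ring of $S_\chi$-invariant polynomials in the red variables. A word is {\bf $\chi$-parabolic} if each $S_\chi$-orbit of red letters is consecutive in it. For such a word, $\theta_\Bi$ is $S_\chi$-invariant, and we put
\[\bP_\Bi=(\Lambda^{S_\chi}\supset\theta_\Bi\Lambda^{S_\chi}).\]
Let $\cP_\chi$ be the category of summands of finite sums of these pairs over $R_\chi$. Over $R_\chi$, the pair $\tP_\Bi$ is a sum of copies of $\bP_\Bi$.

Let $e_\chi$ be the sum of the $e(\Bi)$ for $\chi$-parabolic $\Bi$. The algebra studied in \cite{Web20} is $\bT^\chi=(e_\chi\bT e_\chi)^{S_\chi}$. The polynomial ring in the red variables is free over $Z_\chi$, so base change and Lemma \ref{lem:struktur} give
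\begin{equation}\label{eq:Tchi}
\bT^\chi=\End\Big(\bigoplus_\Bi\bP_\Bi\Big).
\end{equation}
Thus a $\bT^\chi$-module is a linear functor $N$ from $\cP_\chi$ to vector spaces. We call it {\bf nilpotent} if the elements of $R_\chi$ of positive degree act nilpotently. For every $\bP\in\cP_\chi$, evaluation is an isomorphism
\begin{equation}\label{eq:yoneda}
\Big(\bigoplus_\Bi\Hom(\bP_\Bi,\bP)\Big)\otimes_{\bT^\chi}N\cong N(\bP),
\end{equation}
since this holds for $\bP=\bP_\Bi$ and passes to sums and summands.

\subsection{Rewriting words}
In this subsection and the next, $Q$ is linear. Let $u$ be a sequence of labels, and $\mathcal U$ a set of rearrangements of $u$. We write $u\sqsubseteq\mathcal U$ if $\tP_u$ is a summand of a sum of pairs $\tP_{u'}$ with $u'\in\mathcal U$. Here the base ring consists of the polynomials which are symmetric in the variables of each label, including the red ones.

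This relation is transitive, and it can be applied inside a longer word. Indeed, adding letters on either side multiplies all the $\theta_{u'}$ by one polynomial, which is symmetric in the variables of each label in $u$. If $|i-j|>1$, then $ij\sqsubseteq ji$. The next lemma is a form of the categorified Serre relation.

\begin{lemma}\label{lem:serre}
If $|i-j|=1$, then $i^aji^b\sqsubseteq\{i^{a+b}j,\ ji^{a+b}\}$ and $jii\sqsubseteq iji$.
\end{lemma}
\begin{proof}
Let $r=a+b$, and let $y_1,\dots,y_r$ and $y$ be the variables of labels $i$ and $j$. Put $R=\C[y_1,\dots,y_r]^{S_r}[y]$ and $p=\prod_s(y-y_s)$. Up to sign, $\theta=\theta_{i^aji^b}$ is a product of $c$ of the factors of $p$, where $c\in\{a,b\}$. Each $\Lambda/(y-y_s)$ is free of rank $(r-1)!$ over $R/p$. Hence $\Lambda/\theta\Lambda$ is free of rank $c(r-1)!$ over $R/p$.

Lift a homogeneous basis of $\Lambda/\theta\Lambda$ to part of an $R$-basis of $\Lambda$, and correct the remaining basis vectors so that they lie in $\theta\Lambda$. This gives
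\[\tP_{i^aji^b}\cong(R\supset pR)^{\oplus c(r-1)!}\oplus(R\supset R)^{\oplus(r-c)(r-1)!}.\]
The words $i^rj$ and $ji^r$ are the two cases $c\in\{0,r\}$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:gather}
Let $u$ be a sequence of labels $\le k$. Then $u\sqsubseteq\mathcal U$, where $\mathcal U$ is the set of rearrangements of the form $u'd$, with all labels in $u'$ less than $k$ and $d$ weakly decreasing.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Put $l=k-1$. We first make the letters $k$ consecutive. Suppose that $u$ contains $k^awk^b$, where $w$ has labels less than $k$. By induction, we may assume that the letters $l$ in $w$ are consecutive. The other letters of $w$ commute with $k$, so we may assume that $w=l^c$. If $a,c>0$, then Lemma \ref{lem:serre} gives
\[k^al^ck^b\sqsubseteq k^{a-1}l^{c-1}\,k\,l\,k^b\sqsubseteq\{k^{a-1}l^{c-1}k^{b+1}l,\ k^{a-1}l^ck^{b+1}\}.\]
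By induction on $a$, the two runs of $k$ can be merged.

We may therefore assume that $u=u'k^cu''$, where $u'$ and $u''$ have labels less than $k$. Apply the inductive hypothesis to $u''$, and move the resulting prefix, whose labels are less than $l$, to the left of $k^c$.
\end{proof}

Let $\la\in\Z^\Omega$ be weakly increasing on each $\Omega_i$. Order $\Omega$ by increasing $\la_a$, breaking ties between different labels by putting the larger label first. This defines a word $\Bi(\la)$, for any $Q$. It is $\chi$-parabolic, where $\chi$ is the red part of $\la$.

\begin{proposition}\label{prop:words}\hfill
\begin{enumerate}
\item For every word $\Bi$, the pair $\tP_\Bi$ over $R_\chi$ lies in $\cP_\chi$.
\item Every object of $\cP_\chi$ is a summand of a sum of pairs $\bP_{\Bi(\la)}$, where $\la$ has red part $\chi$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma \ref{lem:gather} to the segment of $\Bi$ between the first and last red letters of each $S_\chi$-orbit.

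For (2), write a parabolic word as $u_0m^{g_1}u_1\cdots m^{g_s}u_s$, where the $u_r$ are black and the $g_r$ are the sizes of the orbits. Apply Lemma \ref{lem:gather} to $u_s$ with $k=m-1$, and move the prefix to the left of $m^{g_s}$. Repeating this from right to left, we reduce to the case where $u_1,\dots,u_s$ are weakly decreasing. Give all the letters of $m^{g_r}u_r$ the $r$th distinct value of $\chi$. Give the letters of $u_0$ strictly increasing values less than $\chi_1$. The resulting $\la$ has the required word.
\end{proof}

Part (2) is the Morita equivalence used in \cite[\S 4.1]{Web20}. Part (1) is what makes translation functors compose correctly.

\subsection{Ladder bimodules}\label{sec:ladder}
Let $\chi^{+i}$ be obtained from $\chi$ by raising its last entry equal to $i$ by $1$. Let $Z_{\chi',\chi}$ be the ring of polynomials in the red variables which are invariant under $S_{\chi'}\cap S_\chi$, viewed as a $Z_{\chi'}$-$Z_\chi$-bimodule. The 2-category $\Flag$ has the $\chi$ as objects. Its 1-morphisms are generated under tensor products, sums and summands by the bimodules $Z_{\chi^{+i},\chi}$ and $Z_{\chi,\chi^{+i}}$, and its 2-morphisms are bimodule maps. Khovanov and Lauda's 2-functor \cite[\S 6]{KL10} turns any 2-representation of $\Flag$ into a categorical $\mathfrak{sl}_\infty$-action, whose Chevalley functors are given by these generators.

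If $\bP=(M\supset M')$ is a pair over $R_{\chi'}$ and $B$ is a $Z_{\chi'}$-$Z_\chi$-bimodule in $\Flag$, then $\bP\otimes B=(M\otimes_{Z_{\chi'}}B\supset M'\otimes_{Z_{\chi'}}B)$ is a pair over $R_\chi$.

\begin{corollary}\label{cor:stable}
If $\bP\in\cP_{\chi'}$, then $\bP\otimes B\in\cP_\chi$.
\end{corollary}
\begin{proof}
We may assume that $\bP=\bP_\Bi$ and $B=Z_{\chi',\chi}$. Averaging over $S_{\chi'}\cap S_\chi$ shows that $\bP\otimes B$ is a summand of $\tP_\Bi$. Now use Proposition \ref{prop:words}(1).
\end{proof}

Thus $\Flag$ acts on the categories of $\bT^\chi$-modules by
\begin{equation}\label{eq:action}
(B\cdot N)(\bP)=N(\bP\otimes B).
\end{equation}
By \eqref{eq:yoneda}, this functor is tensor product with $\bigoplus_{\Bi,\Bj}\Hom(\bP_\Bi,\bP_\Bj\otimes B)$. For $B=Z_{\chi',\chi}$, adjunction and Lemma \ref{lem:struktur} identify this bimodule with $(e_{\chi'}\bT e_\chi)^{S_{\chi'}\cap S_\chi}$. On the generators of $\Flag$, these are the ladder bimodules $\mathbb E_i$ and $\mathbb F_i$ of \cite[\S 2.3]{Web20}.

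\section{Quiver representations and perverse sheaves}

Let $Q$ be linear. Let $V=\bigoplus_{i<m}\Hom(\C^{v_i},\C^{v_{i+1}})$ and $G_\chi=\prod_{i<m}GL_{v_i}\times P_\chi$, where $P_\chi\subset GL_n$ is the standard parabolic with Weyl group $S_\chi$. For a $\chi$-parabolic word $\Bi$, let $X(\Bi)$ be the space of representations together with a compatible flag of type $\Bi$, standard on $\C^n$. It is a vector bundle over the product of the flag varieties of the $\C^{v_i}$ with $i<m$. Its weights are the $y_b-y_a$ with $a\to b$ and $b\prec a$. Let $\mathscr F_\Bi$ be the pushforward to $V$ of the constant sheaf on $X(\Bi)$.

Let $\mathcal Q_\chi$ be the category of finite sums of shifts of simple $G_\chi$-equivariant perverse sheaves on $V$, with morphism spaces $\Ext^\bullet$. We use three known facts, which hold for all $\Bv$.
\begin{itemize}
\item Every simple object is, up to shift, a summand of some $\mathscr F_\Bi$ \cite[\S 3.2]{Web20}.
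\item We have $\Ext^\bullet(\mathscr F_\Bi,\mathscr F_\Bj)\cong e(\Bj)\bT^\chi e(\Bi)$, and the action on the spaces $H^\bullet_{G_\chi}(X(\Bi))=\Lambda^{S_\chi}$ is the polynomial representation \cite{VV}, \cite[Th.~4.5]{WebwKLR}, \cite[\S 3.3]{Web20}.
\item Equivariant cohomology $\mathcal F\mapsto H(\mathcal F)$ identifies the 2-category of semisimple complexes on the stacks $P_\chi\backslash GL_n/P_{\chi'}$ with that of singular Soergel bimodules \cite[Th.~6]{Web17}.
\end{itemize}
For $\mathcal G\in\mathcal Q_\chi$, consider the map to its cohomology from its cohomology with support at the origin, and write
\[\mathbb V(\mathcal G)=\big(H^\bullet_{G_\chi}(V,\mathcal G)\supset H^\bullet_{G_\chi,\{0\}}(V,\mathcal G)\big).\]

\begin{proposition}\label{prop:geometry}
The functor $\mathbb V$ is an equivalence $\mathcal Q_\chi\cong\cP_\chi$. There are isomorphisms $\mathbb V(\mathcal F\star\mathcal G)\cong\mathbb V(\mathcal G)\otimes H(\mathcal F)$, which are natural in both arguments and compatible with the associativity of convolution.
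\end{proposition}
\begin{proof}
The preimage of $0$ in $X(\Bi)$ is the zero section, whose Euler class is $\theta_\Bi$. The Thom isomorphism shows that the map defining $\mathbb V(\mathscr F_\Bi)$ is injective and that $\mathbb V(\mathscr F_\Bi)=\bP_\Bi$. The first claim now follows from \eqref{eq:Tchi} and the first two facts.

For $\mathcal G\in\mathcal Q_{\chi'}$, the complex $\mathcal F\star\mathcal G$ is the pushforward of $\mathcal F\boxtimes\mathcal G$ along the proper map
\[(P_\chi\backslash GL_n/P_{\chi'})\times_{BP_{\chi'}}V/G_{\chi'}\longrightarrow V/G_\chi.\]
It is semisimple by the Decomposition Theorem. The preimage of the origin is the fiber product with the origin. Since $H(\mathcal F)$ is free over $H^\bullet(BP_{\chi'})=Z_{\chi'}$, the K\"unneth maps are isomorphisms, both with and without supports. These maps are natural and associative.
\end{proof}

Thus precomposition with $\mathcal F\star-$, acting on modules over the $\mathcal Q_\chi$, is the 2-representation \eqref{eq:action}. This identifies (1) and (3) in Theorem \ref{thm:B}.

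\section{Gelfand-Tsetlin modules}

\subsection{Difference operators}
We return to a general $Q$. Write $\Gamma=\Gamma^0\otimes Z$, where $\Gamma^0$ involves only the black variables. Let $\cD$ be the algebra of $W^0$-invariant operators $\sum_\nu d_\nu t^\nu$ in the black variables, with rational coefficients, which preserve $\Gamma^0$. For $B\in\cS$, put $M_B=\cD\otimes_\C B$. This is a $\Gamma$-bimodule, and there are associative products $M_B\otimes M_{B'}\to M_{B\otimes_ZB'}$.

The bimodules $\sE$ and $\sF$ are free of rank $n$ on each side. They are dual to each other on both sides, because $\sE=Z[z_1]$ is a Frobenius extension of each copy of $Z$. Hence $\cS$ is rigid, and its objects are free on each side. After extending scalars on the left to $\C(z)$, the bimodule $\sE$ becomes $\bigoplus_j\C(z)t^{\ep_j}$, and similarly for $\sF$. It follows that
\[M_B\subset\C(x)\otimes_\Gamma M_B=\bigoplus_{\nu\in\Z^\Omega}M_{B,\nu},\]
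where $g\in\Gamma$ acts on $M_{B,\nu}$ from the right as multiplication by $g(x-\nu)$.

Let $\operatorname{Gam}$ be Euler's Gamma function, and consider the entire $W$-invariant function
\[\Theta=\prod_{a\to b}\operatorname{Gam}(x_b-x_a)^{-1}.\]
The ratio $\tau_\nu=\Theta(x-\nu)/\Theta(x)$ is rational. We write $D\mapsto\Theta^{-1}D\Theta$ for the map which multiplies $M_{B,\nu}$ by $\tau_\nu$. It respects products, since $\tau_{\nu+\nu'}(x)=\tau_\nu(x)\tau_{\nu'}(x-\nu)$.

\begin{definition}
For $B\in\cS$, let $\Phi(B)=\{D\in M_B:\Theta^{-1}D\Theta\in M_B\}$.
\end{definition}

Thus $\Phi(Z)$ is an algebra, each $\Phi(B)$ is a bimodule over it, and multiplication makes $\Phi$ a lax monoidal functor. We identify $\sE$ with the bimodule of difference operators $ZX_m^+Z$, by sending $1$ to $X_m^+$. Then $M_\sE$ also consists of difference operators which preserve $\Gamma$.

\subsection{Generators}
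For a linear form $\phi=x_b-x_a$ and $\nu\in\Z^\Omega$, put $[\phi]_\nu=\phi(\phi+1)\cdots(\phi-\phi(\nu)-1)$ if $\phi(\nu)<0$, and $[\phi]_\nu=1$ otherwise. Let
\[e_\nu=\prod_{a\to b}[x_b-x_a]_\nu,\qquad r_\nu=\prod_\alpha[\alpha]_\nu,\qquad c_\nu=e_\nu/r_\nu,\]
where $\alpha$ runs over all roots of $W$. The denominator of $\tau_\nu$, in lowest terms, is $e_\nu$. For $J\subset\Omega$, let $\eta=\pm1_J$ be plus or minus its indicator vector. For $f\in\C[x]^{W_\eta}$, consider the minuscule monopole operator
\[\mathsf M_\eta(f)=\sum_{w\in W/W_\eta}w(fc_\eta)\,t^{w\eta}.\]
It has at most simple poles along the root hyperplanes and no others, so by invariance it preserves $\Gamma$. Its conjugate by $\Theta$ does so for the same reason. We have $X_i^\pm=\mathsf M_{\pm\ep_a}(1)$ for $a\in\Omega_i$. In particular, $X_i^\pm\in\Phi(Z)$ for $i<m$, and $X_m^+\in\Phi(\sE)$.

\begin{lemma}\label{lem:minuscule}
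For $\eta=\pm1_J$, the operator $\mathsf M_\eta(f)$ is a sum of products of elements of $\Gamma$ and exactly $|J\cap\Omega_i|$ factors $X_i^\pm$ for each $i$.
\end{lemma}
\begin{proof}
Negating the variables and reversing the arrows exchanges the two signs, so we treat $\eta=1_J$. Commutators with power sums show that $X_i^+(g)=\sum_{a\in\Omega_i}g(x_a)c_{\ep_a}t^{\ep_a}$ lies in $\Gamma X_i^+\Gamma$ for every polynomial $g$ in one variable.

Enumerate $J$ as $a_1,\dots,a_s$, with labels $i_1,\dots,i_s$. Extend the map $g_1(u_1)\cdots g_s(u_s)\mapsto X_{i_1}^+(g_1)\cdots X_{i_s}^+(g_s)$ linearly to $\C[u_1,\dots,u_s]$, and apply it to
\[g(u)\prod_{q<p,\ i_q=i_p}(u_q-u_p-1).\]
The product kills every term in which one variable is translated twice. In the other terms, it cancels the shifted denominators. The result is $\mathsf M_\eta(\partial(gh))$, where $g$ is evaluated at $u_p=x_{a_p}$, and
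\[h=\prod_{\substack{a_p\to a_q\\ p<q}}(x_{a_q}-x_{a_p})\prod_{\substack{a_p\to a_q\\ q<p}}(x_{a_q}-x_{a_p}-1).\]
Here $\partial$ is, up to sign, the longest divided difference operator of $\prod_iS_{J\cap\Omega_i}$.

The polynomials $h$ for the various enumerations of $J$ have no common zero. Indeed, given a point, enumerate $J$ by increasing real part of the coordinates, putting the head of an arrow before its tail in case of a tie. Then $h$ does not vanish at that point. By the Nullstellensatz, the products $gh$ span $\C[x_a:a\in J]$. So their images under $\partial$ span the invariants of $\prod_iS_{J\cap\Omega_i}$ in this ring. Together with $\Gamma$, these invariants generate $\C[x]^{W_\eta}$.
\end{proof}

\begin{proposition}\label{prop:generators}
We have $\Phi(Z)=U_\Bv$ and $\Phi(\sE)=U_\Bv X_m^+U_\Bv$. If an element of $U_\Bv$ involves only translations $t^\nu$ with all $\nu_a\le0$, then it lies in the subalgebra generated by $\Gamma$ and the $X_i^-$ with $i<m$.
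\end{proposition}
\begin{proof}
Let $D=\sum d_\nu t^\nu$ lie in $\Phi(Z)$ or $\Phi(\sE)$. Choose $\nu$ of maximal Euclidean norm in its support. We first show that $r_\nu d_\nu$ is a polynomial, by an argument like that of \cite{GKV}.

Let $H$ be an irreducible hypersurface, with local ring $\mathcal O$. The vectors $(g(x-\nu'))_{\nu'}$, for $g\in\Gamma$ and $\nu'$ in the support, span an $\mathcal O$-algebra $C$. Its pairing with $(d_{\nu'})$ takes values in $\mathcal O$. Let $\nu'\ne\nu$. If $x-\nu$ and $x-\nu'$ lie in different $W$-orbits at the generic point of $H$, then $C$ has an element which is $1$ at $\nu$ and $0$ at $\nu'$.

Otherwise, the two points differ by a reflection $s_\alpha$. Then $H=\{\alpha+k=0\}$ for an integer $k$, and $\nu'=\nu+r\alpha^\vee$ with $r=-k-\alpha(\nu)$. This happens for at most one $\nu'$. Choose the sign of $\alpha$ so that $r>0$. Since $|\nu'|^2-|\nu|^2=-2rk$, we have $0\le k<-\alpha(\nu)$, so $\alpha+k$ divides $r_\nu$. The identity $|x-\nu|^2-|x-\nu'|^2=2r(\alpha+k)$ gives an element of $C$ which is $\alpha+k$ at $\nu$ and $0$ at $\nu'$. Multiplying all these elements of $C$ shows that $r_\nu d_\nu\in\mathcal O$, as claimed.

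The same argument applies to $\Theta^{-1}D\Theta$, so $\tau_\nu r_\nu d_\nu$ is also a polynomial. Hence $d_\nu\in c_\nu\C[x]^{W_\nu}$.

Write $\nu$ as the sum of the vectors $1_{\{\nu_a\ge k\}}$ and $-1_{\{\nu_a\le-k\}}$ for $k\ge1$. List the nonzero ones as $\eta_1,\dots,\eta_s$, in order of increasing $k$. No form $x_b-x_a$ takes opposite signs on two of them, so $c_{\eta_1}t^{\eta_1}\cdots c_{\eta_s}t^{\eta_s}=c_\nu t^\nu$. They are dominant for a common chamber. Hence the terms of $\mathsf M_{\eta_1}(f_1)\cdots\mathsf M_{\eta_s}(f_s)$ outside $W\nu$ have norm less than $|\nu|$, and the coefficient of $t^\nu$ is
\[c_\nu\prod_pf_p(x-\eta_1-\cdots-\eta_{p-1}).\]
The shift in the $p$th factor is constant on the support of $\eta_p$. Considering power sums over these supports, we see that the displayed products span $c_\nu\C[x]^{W_\nu}$ over $\Gamma$. We can therefore remove the orbit $W\nu$ from the support of $D$, introducing only terms of smaller norm.

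By Lemma \ref{lem:minuscule}, the element we subtract lies in $U_\Bv$ if the red part of $\nu$ is zero, and in $U_\Bv X_m^+U_\Bv$ if the red part is a unit vector. It involves no $X_i^+$ if $\nu\le0$. Induction completes the proof.
\end{proof}

\subsection{Completions}
Call a $\Gamma$-bimodule {\bf locally finite} if it is a union of sub-bimodules which are finitely generated on each side. The $M_B$ are examples. Let $\widehat\Gamma_\la$ be the completion of $\Gamma$ at $\la\in\C^\Omega/W$, and let $\dot\Gamma=\bigoplus_\la\widehat\Gamma_\la$. For a locally finite $M$, we have
\[\dot M:=\dot\Gamma\otimes_\Gamma M=M\otimes_\Gamma\dot\Gamma=\bigoplus_{\la,\mu}\loc{\la}{M}{\mu},\]
where $\loc{\la}{M}{\mu}$ is the union of the completions at $(\la,\mu)$ of the finitely generated sub-bimodules. The functor $M\mapsto\dot M$ is exact and faithful. It is monoidal, since $M\otimes_\Gamma\dot M'=\dot M\otimes_{\dot\Gamma}\dot M'$. So it also respects tensor products over locally finite algebras. Similarly, if $N$ is a locally finite $\Gamma$-module, then $M\otimes_\Gamma N=\dot M\otimes_{\dot\Gamma}N$. We use the same notation for $Z$-bimodules.

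Fix a total order on $\C/\Z$. Represent each $W$-orbit by the point $\la$ whose coordinates of each label are sorted first by class in $\C/\Z$, and then increasingly. Let $\fc$ be the image of $\la$ in $(\C/\Z)^\Omega$, let $W^0_\fc$ be its stabilizer in $W^0$, and let $\chi$ be the red part of $\la$. With $y=x-\la$, we have $\widehat\Gamma_\la=\C[[y]]^{W_\la}$. The Taylor series of $\Theta$ at $\la$ is a unit times
\[\theta_\la=\prod_{a\to b,\ \la_a-\la_b\in\Z_{\ge0}}(y_b-y_a).\]
Let $\bP_\la=(\widehat\Gamma_\la\supset\theta_\la\widehat\Gamma_\la)$, a pair over $\C[[y]]^{W^0_\fc\times S_\chi}$. Let $\widehat\cP_{\fc,\chi}$ be the category of summands of finite sums of these pairs, for fixed $\fc$ and $\chi$.

If $\la$ is integral, then $\theta_\la=\theta_{\Bi(\la)}$, so the completion of $\bP_{\Bi(\la)}$ is a sum of copies of $\bP_\la$. In general, $\fc$ partitions $\Omega$ according to the classes in $\C/\Z$. The pair $\bP_\la$ is then a completed tensor product of pairs of the integral kind, one for each part.

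The completion $\loc{\chi'}{\sE}{\chi}$ vanishes unless $\chi'$ is obtained by raising one entry of $\chi$ by $1$. In that case, in the coordinates $y$, it is the completion of $Z_{\chi',\chi}$. The same holds for $\sF$, with the sides exchanged.

\begin{proposition}\label{prop:local}
Let $\la$ and $\mu$ have red parts $\chi'$ and $\chi$. Then $\loc{\la}{\Phi(B)}{\mu}=0$ unless $\la-\mu\in\Z^\Omega$, and in that case
\[\loc{\la}{\Phi(B)}{\mu}=\Hom(\bP_\mu,\ \bP_\la\otimes\loc{\chi'}{B}{\chi}).\]
These identifications are natural in $B$, and they take products to compositions.
\end{proposition}
\begin{proof}
The vanishing is clear. We first complete $\cD$, and in this paragraph we ignore the red variables. For a finite $W^0$-stable set $S$ of translations, let $C_S$ be the image of the map
\[\Gamma^0\otimes\Gamma^0\to\C[x]^S,\qquad f\otimes g\mapsto(f(x)g(x-\nu))_{\nu\in S}.\]
For generic $x$, the points $x-\nu$ lie in distinct orbits. So $C_S$ spans all invariant rational vectors over the fraction field of $\Gamma^0$, and the operators in $\cD$ supported on $S$ form the left dual $\Hom_{\Gamma^0}(C_S,\Gamma^0)$.

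For large $S$, the translations which contribute to the completion at $(\la,\mu)$ are $\nu=\la-w\mu$ with $w\in W^0_\fc$. In the coordinates $y$, the map becomes $f\otimes g\mapsto(f\cdot w(g))_w$. It factors through $\widehat\Gamma^0_\la\otimes_R\widehat\Gamma^0_\mu$, where $R=\C[[y]]^{W^0_\fc}$. It is injective on this free $\widehat\Gamma^0_\la$-module, by Galois theory. Dualizing gives
\[\loc{\la}{\cD}{\mu}=\Hom_R(\widehat\Gamma^0_\mu,\widehat\Gamma^0_\la).\]
This identification is the action of operators on Taylor series, so it respects composition.

Tensoring with $B$, we identify $\loc{\la}{(M_B)}{\mu}$ with the space of all maps $\widehat\Gamma_\mu\to\widehat\Gamma_\la\otimes\loc{\chi'}{B}{\chi}$ which are linear over $\C[[y]]^{W^0_\fc\times S_\chi}$. The bimodule $\Phi(B)$ is the intersection of $M_B$ with its $\Theta$-conjugate, and intersections commute with flat base change. After completion, conjugation by $\Theta$ is given by its Taylor series at $\la$ and $\mu$. So $\loc{\la}{\Phi(B)}{\mu}$ consists of the maps $D$ for which $D\theta_\mu$ is divisible on the left by $\theta_\la$. These are exactly the morphisms of pairs.
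\end{proof}

Taking $B=Z$ gives $\dot U_\Bv=\bigoplus\Hom(\bP_\mu,\bP_\la)$. A Gelfand-Tsetlin module $N$ is a module over $\dot U_\Bv$, so it defines a functor sending $\bP_\la$ to the generalized weight space $N_\la$. This is the construction of \cite{DFO}. The morphism spaces are finitely generated over the rings $\widehat\Gamma_\mu$, and only finitely many pairs $\bP_\la$ occur for given $\fc$ and $\chi$. Hence finite generation of $N$ corresponds to finite-dimensionality of its weight spaces. Writing $\GT_{\fc,\chi}$ for the modules supported on these $\la$, we obtain
\begin{equation}\label{eq:GT}
\GT_{\fc,\chi}\cong\{\text{linear functors from $\widehat\cP_{\fc,\chi}$ to finite-dimensional vector spaces}\}.
\end{equation}

\subsection{Translation functors}
Call $(Q,\Bv)$ {\bf stable} if $\bP_\la\otimes\loc{\chi'}{B}{\chi}$ lies in $\widehat\cP_{\fc,\chi}$ for all $\la$, $\chi$ and $B\in\cS$. It suffices to check this for $B=\sE$ and $B=\sF$. The linear quiver is stable for every $\Bv$. Indeed, the question concerns only the tensor factor of $\bP_\la$ which contains the moving red variable, and there it is answered by Corollary \ref{cor:stable} and Proposition \ref{prop:words}(2).

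\begin{theorem}\label{thm:monoidal}
Suppose that $(Q,\Bv)$ is stable. Then $\Phi$ is monoidal and fully faithful, and each $\Phi(B)$ is finitely generated and projective on either side. For $N\in\GT_{\fc,\chi}$, the module $\Phi(B)\otimes_{U_\Bv}N$ is Gelfand-Tsetlin, and
\begin{equation}\label{eq:translate}
(\Phi(B)\otimes_{U_\Bv}N)(\bP_\la)\cong N(\bP_\la\otimes\loc{\chi'}{B}{\chi}).
\end{equation}
This isomorphism is natural in $N$, $\bP_\la$ and $B$, and compatible with tensor products in $\cS$.
\end{theorem}
\begin{proof}
Let $N$ be any linear functor on $\widehat\cP_{\fc,\chi}$. By stability, the argument for \eqref{eq:yoneda} shows that evaluation is an isomorphism
\begin{equation}\label{eq:yoneda2}
\Big(\bigoplus_\mu\Hom(\bP_\mu,\bP_\la\otimes\loc{\chi'}{B}{\chi})\Big)\otimes_{\dot U_\Bv}N\cong N(\bP_\la\otimes\loc{\chi'}{B}{\chi}).
\end{equation}
Take $N=\Hom(\bP_\kappa,-\otimes\loc{\chi}{B'}{\chi''})$, where $\kappa$ has red part $\chi''$, and sum over $\chi$. By Proposition \ref{prop:local}, the multiplication map
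\[\Phi(B)\otimes_{U_\Bv}\Phi(B')\to\Phi(B\otimes_ZB')\]
becomes an isomorphism after completion at every $(\la,\kappa)$. It is therefore an isomorphism. Since $\cS$ is rigid, $\Phi(B)$ has duals on both sides, so it is finitely generated and projective on either side.

Now let $N$ be a Gelfand-Tsetlin module. Then $\Phi(B)\otimes N$ is finitely generated and locally finite, and \eqref{eq:yoneda2} is \eqref{eq:translate}. The compatibilities hold because the isomorphism is evaluation, and products are compositions.

By rigidity, it suffices to prove full faithfulness for morphisms out of the unit. So let $D\in\Phi(B)$ commute with $U_\Bv$. Since $D$ commutes with $\Gamma$, it lies in $\Gamma^0\otimes B^Z$, where $B^Z=\Hom_\cS(Z,B)$. It also commutes with the $X_i^-$ for $i<m$, which involve no red variables. So its coefficients in $\Gamma^0$ are invariant under all integral translations, and are constant. Thus $D\in1\otimes B^Z$, as required.
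\end{proof}

Suppose that $\Phi$ is monoidal. Let $\mathfrak m_\chi\subset Z$ be the maximal ideal of $\chi$, and let $N$ be any $U_\Bv$-module killed by a power of $\mathfrak m_\chi$. The space
\[\Hom_\cS(B,B')\otimes_Z\widehat Z_\chi=\bigoplus_{\chi'}\Hom(\loc{\chi'}{B}{\chi},\loc{\chi'}{B'}{\chi})\]
gives maps $\Phi(B)\otimes N\to\Phi(B')\otimes N$. Therefore the summand of $\Phi(B)\otimes N$ with generalized central character $\chi'$ depends functorially on $\loc{\chi'}{B}{\chi}$. In this way, the completions of the objects of $\cS$, and their summands, act on such modules. For integral $\chi$, these completions include those of all 1-morphisms of $\Flag$. This is the action of $\Flag$ by translation functors. Its generators act by the summands $E_i$ and $F_i$ of $E$ and $F$ which move one entry of the central character between $i$ and $i+1$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
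By \eqref{eq:Tchi} and Proposition \ref{prop:words}(2), the equivalence \eqref{eq:GT} identifies $\GT_\chi$ with the finite-dimensional modules over the completion of $\bT^\chi$. These are the finite-dimensional nilpotent $\bT^\chi$-modules. Formula \eqref{eq:translate} identifies the translation action with \eqref{eq:action}, on 1-morphisms, 2-morphisms and compositions. Proposition \ref{prop:geometry} gives the third description.

For a general block, $\widehat\cP_{\fc,\chi}$ is generated by tensor products of pairs indexed by the classes in $\C/\Z$. Each summand of $E$ or $F$ acts on one factor, and the same argument applies to that factor.
\end{proof}

\begin{corollary}\label{cor:translation}
Suppose that $\Phi$ is monoidal, as it is for the linear quiver. If $\chi,\chi'\in\Z^n$ are weakly increasing and $S_\chi=S_{\chi'}$, then $U_\Bv/\mathfrak m_\chi U_\Bv$ and $U_\Bv/\mathfrak m_{\chi'}U_\Bv$ are Morita equivalent.
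\end{corollary}
\begin{proof}
We may assume that $\chi'$ is obtained by adding $1$ to one block of $a$ equal entries of $\chi$. In the coordinates $y$, we have $\widehat Z_\chi=\widehat Z_{\chi'}$. The bimodule $\loc{\chi'}{(\sE^{\otimes a})}{\chi}$ is the ring of power series invariant under the pointwise stabilizer of that block in $S_\chi$. So it is a sum of $a!$ copies of the identity bimodule, and the same holds for $\loc{\chi}{(\sF^{\otimes a})}{\chi'}$. The identity bimodules give mutually inverse $\widehat Z_\chi$-linear functors, which exchange the modules killed by $\mathfrak m_\chi$ and by $\mathfrak m_{\chi'}$.
\end{proof}

\subsection{Finite W-algebras}
Let $Q$ be linear, and suppose that the numbers $p_i=v_i-v_{i-1}$ satisfy $0<p_1\le\cdots\le p_m$, where $v_0=0$. Arrange $n$ boxes in right-justified rows of lengths $p_1,\dots,p_m$, and number the columns from left to right. Index the basis $\mathsf v_h$ of $\C^n$ by the boxes, and let $\omega_i$ be the last box in row $i$. Let $e$ be the nilpotent matrix which moves each box one step to the left. Let $\mathfrak p$ be spanned by the matrix units $e_{gh}$ with $\col g\le\col h$, and $\mathfrak n$ by the remaining ones. Let $\psi=\operatorname{tr}(e\,\cdot)$, a character of $\mathfrak n$, and let $\Wh$ denote the $\psi$-eigenspace of $\mathfrak n$. Put
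\[\mathscr Q=U(\gl_n)\otimes_{U(\mathfrak n)}\C_\psi\cong U(\mathfrak p),\qquad\cW=\Wh(\mathscr Q)\subset U(\mathfrak p).\]
Skryabin's equivalence transports tensor product with finite-dimensional $\gl_n$-modules to an action on $\cW$-modules. These are the translation functors of \cite[\S\S 4.4, 8.2]{BK08}. The functor for $\C^n$ is tensor product with the bimodule $\cX=\Wh(\C^n\otimes\mathscr Q)$. We use two known results.

\begin{enumerate}
\item[(W1)] \cite[\S\S 9--10]{BK06} There is an $m\times m$ matrix $T(u)$ over $U(\mathfrak p)[[u^{-1}]]$ whose Gauss factorization $T=\mathrm{FDE}$ provides generators $\mathrm D_i^{(r)},\mathrm E_i^{(r)},\mathrm F_i^{(r)}$ of $\cW$. The coefficients of $T_{ij}(u)$ are linear combinations of products $e_{g_1h_1}\cdots e_{g_sh_s}$, with diagonal factors shifted by scalars, where $\col h_r<\col g_{r+1}$ and $h_s$ is in row $j$. The generator $\mathrm E_i^{(1)}$ is the sum of the $e_{gh}$ with $g$ in row $i$ and $h$ in row $i+1$ of the same column.
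\item[(W2)] \cite{FMO}, \cite[\S 6]{KTWWY} The Gelfand-Tsetlin formulas give an isomorphism $\cW\cong U_\Bv$. Under it, $\Gamma^0$ and the $X_i^-$ with $i<m$ lie in the subalgebra generated by the $\mathrm D_i^{(r)}$ and $\mathrm F_i^{(r)}$ with $i<m$. The center of $U(\gl_n)$ maps onto $Z$ by the Harish-Chandra isomorphism \cite[\S 3.8]{BK08}.
\end{enumerate}

Let $U^-\subset\cD$ be generated by $\Gamma^0$ and the $X_i^-$ with $i<m$. Put $\beta_i=\mathsf v_{\omega_i}\otimes1\in\cX$ and $\beta=\beta_m$. Let $\xi=\sum e_{gh}\otimes e_{hg}$ be the Casimir endomorphism of $\C^n\otimes-$. On $\cX$, it is given by the left and right actions of the quadratic Casimir element of $Z$.

\begin{lemma}\label{lem:X}
The bimodule $\cX$ is generated by $\beta$. It is free of rank $n$ on the left and torsion-free on the right. The element $\beta$ commutes with $U^-$, and $Z\beta Z$ is a quotient of $\sE$.
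\end{lemma}
\begin{proof}
Filter $\C^n\otimes\mathscr Q$ by giving $e_{gh}$ degree $\col h-\col g+1$ and $\mathsf v_h$ degree $p_m-\col h$. The associated graded space is $\C^n\otimes\operatorname{Sym}\mathfrak p$, with $\operatorname{gr}U(\mathfrak p)$ acting on the second factor only. The symbol of $\xi$ is the $\operatorname{Sym}\mathfrak p$-linear map
\[\mathsf v_g\mapsto e\mathsf v_g+\sum_{\col h\ge\col g}\mathsf v_h\otimes e_{gh}.\]
So the symbols of the $\xi^r\beta_i$, for $0\le r<p_i$, are unitriangular with respect to the basis $\mathsf v_h$. These $n$ Whittaker vectors therefore define an isomorphism $\mathscr Q^{\oplus n}\cong\C^n\otimes\mathscr Q$, and they form a left $\cW$-basis of $\cX$. Since $[\mathrm E_i^{(1)},\beta_{i+1}]=\beta_i$ and $\xi^r\beta_i\in Z\beta_iZ$, the element $\beta$ generates. There is no right torsion because $U(\mathfrak p)$ is a domain.

If $j<m$, then no $h_r$ in (W1) equals $\omega_m$. So all the factors $e_{g_rh_r}$ kill $\mathsf v_{\omega_m}$. The $\mathrm D_i^{(r)}$ and $\mathrm F_i^{(r)}$ with $i<m$ are polynomials in the coefficients of the first $m-1$ columns of $T(u)$. Hence they commute with $\beta$, and so does $U^-$ by (W2).

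Finally, the tensor product of $\C^n$ with a generic Verma module of parameter $z$ is the sum of the Verma modules of parameters $z+\ep_j$. Generic Verma modules are jointly faithful. So the kernel of $Z\otimes Z\to\sE$ kills the bimodule $\C^n\otimes U(\gl_n)$, and hence kills $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:monoidal} and Proposition \ref{prop:generators} prove everything except (2) and (3).

For (2), apply Lemma \ref{lem:X} to a single row of $n$ boxes. Then $\cW=Z$ and $\cX\cong\sE$, with $\beta\mapsto1$. The bimodule for $(\C^n)^*$ is dual to $\cX$, so it is $\sF$. The translation functors of this principal W-algebra thus give monoidal functors to $\cS$ from $\operatorname{Rep}GL_n$ and from the level $0$ Heisenberg category, which acts on $\gl_n$-modules by \cite{BCNR}. Composing them with $\Phi$ proves (2) for every $\Bv$.

For (3), we construct an isomorphism $\Phi(\sE)\to\cX$ with $X_m^+\mapsto\beta$. Let $U^{\le}=U^-\otimes Z$. Inside $\Phi(\sE)$, we have $U^{\le}X_m^+U^{\le}=U^-\otimes\sE$. By Lemma \ref{lem:X}, the rule $X_m^+\mapsto\beta$ defines a map of $U^{\le}$-bimodules from this space to $\cX$.

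Let $t\in U_\Bv$ be the translation $t^\nu$ with $\nu=-1$ on the black coordinates and $\nu=0$ on the red ones. By Proposition \ref{prop:generators}, for every $a\in U_\Bv$, the elements $t^ka$ and $at^k$ lie in $U^{\le}$ for $k\gg0$. So a relation $\sum a_rX_m^+a_r'=0$ implies that $t^k(\sum a_r\beta a_r')t^k=0$. Since $\cX$ is torsion-free on both sides, $\sum a_r\beta a_r'=0$. We obtain a surjective bimodule map from $\Phi(\sE)=U_\Bv X_m^+U_\Bv$ to $\cX$.

Every element of $\cD\otimes Z$ has a nonzero left $\Gamma$-multiple in $U_\Bv$, by Proposition \ref{prop:local}. Hence $\Phi(\sE)\subset\cD\otimes\sE$ has left rank at most $n$ over the Noetherian domain $\cW$. It is projective, and $\cX$ is free of rank $n$. So the surjection is an isomorphism. It respects $\xi$, because $\xi$ is defined by the actions of $Z$.

It remains to compare the two crossings on $\Phi(\sE)\otimes\Phi(\sE)$. One comes from $\cW$ and the other from the principal W-algebra. Both are induced by the flip of $\C^n\otimes\C^n$, so both fix $\beta\otimes\beta$. Both satisfy the degenerate affine Hecke relations with $\xi_1$ and $\xi_2$. Their difference $\delta$ therefore satisfies $\delta\xi_1=\xi_2\delta$ and $\delta\xi_2=\xi_1\delta$, and it kills $1\otimes(\sE\otimes_Z\sE)$. Every element of $\Phi(\sE\otimes_Z\sE)$ has a nonzero left $\Gamma$-multiple in the submodule generated by this space, so $\delta=0$. A Heisenberg action is determined up to isomorphism by the functor $E$, the dot and the crossing \cite{Bru}. This proves (3). If all $p_i=1$, then $\mathfrak n=0$ and $\cX=\C^n\otimes U(\gl_n)$.
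\end{proof}

\section{Other quivers}

We keep the hypotheses of Theorem \ref{thm:C}. Each vertex larger than $k$ is the head of at most one arrow, and each vertex smaller than $m$ is the tail of an arrow. By descending induction, the arrows with head larger than $k$ are exactly $k\to k+1\to\cdots\to m$. Note that $k<m$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
$(3)\Rightarrow(1)$. Let $\Omega_j=\{c\}$. For each $a$ with label less than $j$, replace the variable $x_a$ by $x_a-x_c$. Then $\Theta$ is the product of a function of the new variables and the function attached to the linear quiver $j\to\cdots\to m$. Accordingly, $\bP_\la$ is a completed tensor product $\bP'\otimes\bP''$. The first factor depends only on the differences $\la_a-\la_c$, and the second is a pair for the linear quiver. For fixed $\fc$, these two sets of data vary independently. Tensor product with a completion of $\sE$ or $\sF$ affects only $\bP''$. So $(Q,\Bv)$ is stable, and Theorem \ref{thm:monoidal} applies.

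$(1)\Rightarrow(2)$. As explained before the proof of Theorem \ref{thm:B}, a monoidal $\Phi$ gives an action of $\Flag$. It preserves integral Gelfand-Tsetlin modules, since each $\Phi(B)$ is finitely generated, is locally finite, and shifts weights by integers.

$(2)\Rightarrow(3)$. Suppose that $v_j\ge2$ for all $k\le j\le m$. Let $\chi=(1,2,\dots,n)$ and $\chi'=\ell\chi$, where $\ell>|\Omega|$. The corresponding weights of $\mathfrak{sl}_\infty$ are conjugate under its Weyl group. If (2) held, the Grothendieck group would be an integrable module, so $\GT_\chi$ and $\GT_{\chi'}$ would have the same finite number of simple objects. We show that they do not.

Both stabilizers are trivial, and every word equals $\Bi(\la)$ for some $\la$ with red part $\chi'$. By \eqref{eq:GT} and Lemma \ref{lem:struktur}, the simple objects of $\GT_{\chi'}$ correspond to all the simple nilpotent $\bT$-modules. Those of $\GT_\chi$ correspond to the simple nilpotent modules $L$ with $e(\Bi(\la))L\ne0$ for some $\la$ with red part $\chi$. It suffices to find an $L$ without this property.

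Let $i$ and $i'$ be the tails of two arrows with head $k$, and consider the sequence
\[w=(m,m-1,\dots,k,\ i,i',\ k,\dots,m-1,m).\]
If $i=i'$, we write this letter only once. We define a homogeneous module $L_w$ over the KLR algebra, as in \cite{KR}. It has one basis vector for $w$. If $i$ and $i'$ are distinct and not joined by an edge, it has a second basis vector for the sequence with these two letters exchanged, and their crossing exchanges the two vectors. All dots and all other crossings act by zero. The relations hold for three reasons. No two consecutive letters are equal. The square of a crossing of joined labels is a polynomial without constant term. Finally, the only possible braid correction is at $(k,i,k)$, where there are at least two edges, so that this correction also has no constant term.

Each label $j$ occurs in $w$ at most $v_j$ times. Place a nonzero finite-dimensional graded module for the remaining letters to the right of $L_w$, and induce to $\bT$. By the basis theorem \cite{KL09}, the result is nonzero, and its words are shuffles in which the red letters keep their order. Let $L$ be a simple quotient. In every word of $L$, the letters $i,k,k+1,\dots,m-1$ occur in this order between the first two red letters.

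In a word $\Bi(\la)$, the value of $\la$ strictly increases whenever we pass from a letter to a later letter with larger label. So $e(\Bi(\la))L\ne0$ forces the first two red coordinates of $\la$ to differ by at least $m-k+1\ge2$. This fails if the red part of $\la$ is $\chi$.
\end{proof}

\end{document}
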